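# The abstraction theorem for homotopy type theory by path induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short syntactic proof of Uemura's abstraction theorem for Martin-Löf type theory with a univalent universe and the circle. Beyond the usual relational translation it needs two lemmas, both proved by path induction alone. One handles univalence and function extensionality. The other handles the circle, including its computation rule on the loop. Independently, we simplify the proof of the fibrewise-to-total theorem from the same paper.

## 1. Previous proofs and what is new

The abstraction theorem [1, Theorem V.1] says that every term of homotopy type theory takes related inputs to related outputs. The relational translation of Π, Σ and universes is due to Bernardy, Jansson and Paterson [4], and Lasson [5] applied it to identity types. The remaining issues are univalence and the inductive and higher inductive types. I know the following treatments.

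- Uemura [1] builds a categorical model of relations by a fibrewise-to-total construction and a change of base. He constructs fibred universes, characterizes the equivalences in the total category, and carries univalence through both constructions (IV.3–IV.14). He then interprets the syntax in this model. The inductive types are left to the reader.
- The model is also an instance of Shulman's inverse diagram and gluing constructions [3]. Kapulkin and Li [7] give a recent variant.
- The shortest argument is Uemura's later syntactic one [2, §§7–8]. It sketches univalence by showing that a canonical map is an equivalence in the relational model. It obtains the natural numbers from indexed W-types.
- For a sconing model of cubical type theory, Coquand, Huber and Sattler [6, Appendix C.1] outline a proof of univalence. They first characterize the contractible types of the model, and then work over the centre of contraction.

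I borrow the idea of working over the identity equivalence from [1, 3, 6]. The theorems below are Uemura's, and the contribution is the following simplification of their proofs.

1. **Univalence needs no analysis of the relational model.** We never characterize its equivalences or its contractible types. State the axiom as a path out of the identity equivalence, and induct on that path. The remaining goal unfolds *judgmentally* to a product of instances of the axiom (§3.2). The same lemma handles function extensionality.
2. **The circle needs no path algebra.** We generalize the loop together with the two witnesses of its computation rule, and induct on all three. What remains is an identity function (§3.3).
3. **Dependent products in a total category reduce to three cases**, each a single adjunction (§4). This replaces the long chain of transpositions in [1, Lemma III.10].

The proof of the abstraction theorem uses no categorical semantics, no coherence theorem and no additional inductive families. It does not depend on §4.

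## 2. The statement

Let $T$ be intensional Martin-Löf type theory with Π and Σ (both with η), identity types, and a universe $U$ closed under these. The universe contains $\mathbf 0,\mathbf 1,\mathbf 2,\mathbb N,S^1$, with their induction principles. Computation rules are judgmental, except that the rule for $\mathsf{loop}$ is a path, as in [8]. We suppress type annotations and usually the decoding $\mathsf{El}$. Judgmental equality is written $\equiv$.

As in [1], equivalences are bi-invertible maps:
$$A\simeq B\;:\equiv\;\sum_{f:A\to B}\Big(\sum_{g:B\to A}\prod_x g(fx)=x\Big)\times\Big(\sum_{h:B\to A}\prod_y f(hy)=y\Big).$$
The identity equivalence $\iota_A$ consists of three identity functions and two reflexivity homotopies. We state univalence and function extensionality as contractions:
$$\mathsf{ua}(z):(A,\iota_A)=z\qquad\text{for } z:\sum_{B:U}A\simeq B,$$
$$\mathsf{fe}(z):(f,\lambda x.\mathsf{refl})=z\qquad\text{for } z:\sum_{g:\prod_xB(x)}\prod_x fx=gx.$$
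These are interderivable with the usual forms by the fundamental theorem of identity types [9, Theorem 11.2.2]: a family of maps $(a=x)\to P(x)$ consists of equivalences if and only if $\sum_xP(x)$ is contractible. The choice of primitive form does not matter (§3.2).

As in [1], function extensionality is available for all types. There it is regarded as a consequence of univalence and is applied to $U$-valued functions (Example IV.13). We allow it to be either a theorem of $T$ or an axiom. It is a theorem when every type lies in a hierarchy of univalent universes, and our proof applies to such a hierarchy level by level. Section 3.2 shows that the instance we use for univalence is necessary.

For an expression $e$, let $e'$ be its copy with all free variables primed. A **relational interpretation** assigns:

- to each context $\Gamma$, the context $\hat\Gamma$ in which each $x:A$ is replaced by $x:A,\ x':A',\ \hat x:R_A(x,x')$;
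- to each type $A$ in $\Gamma$, a family $R_A(a,a')$ in the context $\hat\Gamma,\ a:A,\ a':A'$;
- to each term $\Gamma\vdash t:A$, a term $\hat\Gamma\vdash\hat t:R_A(t,t')$.

Up to the order of variables, $\hat\Gamma$ is the context $\gamma,\gamma',\rho$ of [1]. Write $\mathbf t$ for the triple $(t,t',\hat t)$, and use square brackets for substitution of triples. We require:
$$\begin{aligned}
R_{\prod_{x:A}B}(f,f')&\equiv\textstyle\prod_{\mathbf x}R_B(fx,f'x'),\\
R_{\sum_{x:A}B}(c,c')&\equiv\textstyle\sum_{r:R_A(\pi_1c,\pi_1c')}R_B[\pi_1c,\pi_1c',r](\pi_2c,\pi_2c'),\\
R_{a=b}(p,p')&\equiv(\hat a=_{p,p'}\hat b),\\
R_U(X,X')&\equiv X\to X'\to U,\qquad R_{\mathsf{El}\,X}(a,a')\equiv\hat X\,a\,a',\\
R_C(c,c')&\equiv(c=c')\qquad\text{for }C=\mathbf 0,\mathbf 1,\mathbf 2,S^1.
\end{aligned}$$
Here $r=_{p,p'}s$ means $\mathsf{transport}(\langle p,p'\rangle,r)=s$. In particular,
$$(r=_{\mathsf{refl},\mathsf{refl}}s)\equiv(r=s).\tag{1}$$

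Define $\mathsf{Eq}:\mathbb N\to\mathbb N\to U$ by $\mathsf{Eq}(0,0)\equiv\mathbf 1$, $\mathsf{Eq}(\mathsf{suc}\,n,\mathsf{suc}\,n')\equiv\mathsf{Eq}(n,n')$, and $\mathbf 0$ in the other two cases. Then $(n=n')\simeq\mathsf{Eq}(n,n')$ [8, Theorem 2.13.1].

**Theorem A (abstraction).**

(a) $T$ has a relational interpretation with $R_{\mathbb N}\equiv\mathsf{Eq}$ that commutes with substitution and preserves judgmental equality.

(b) $T$ has a relational interpretation with $R_{\mathbb N}(n,n')\equiv(n=n')$, defined by recursion on type expressions. Its relations are fibrewise equivalent to those of (a).

Part (b) is the statement of [1, Theorem V.1]. We deduce it from (a).

## 3. Proof of Theorem A

### 3.1 The basic translation

We define $R_A$ and $\hat t$ by simultaneous recursion on syntax. The clauses for types are given above, and the hat of a variable $x$ is $\hat x$.

To *translate a term former* means to give a formula for the hat of its conclusion in terms of its arguments, their primed copies and their translations. The formula must have the required type and satisfy the hats of the former's judgmental equations. All our formulas are schematic in these data, so they commute with substitution and respect judgmental equality.

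**Lemma 1.** On derivations using only translated formers, the translation commutes with substitution and preserves typing and judgmental equality.

*Proof.* Induction on expressions gives
$$\widehat{t[a/x]}\equiv\hat t[\mathbf a/\mathbf x],\qquad R_{B[a/x]}\equiv R_B[\mathbf a/\mathbf x].$$
Now induct simultaneously on derivations of all judgments. The context, variable and type formation rules follow from the clauses. The rules of a translated former hold by assumption and the substitution identities. Congruence holds because the formulas are schematic. Conversion holds because, inductively, $A\equiv B$ gives $R_A\equiv R_B$. ∎

To prove (a), it remains to translate every former.

**Functions and pairs.** Put
$$\widehat{\lambda x.b}:\equiv\lambda\mathbf x.\hat b,\qquad \widehat{fa}:\equiv\hat f\,\mathbf a,\qquad \widehat{(a,b)}:\equiv(\hat a,\hat b),\qquad\widehat{\pi_ic}:\equiv\pi_i\hat c.$$
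The β and η rules translate to β and η rules.

**Codes.** If $A:U$ is the code of a type former, put $\hat A:\equiv\lambda a\,a'.R_A(a,a')$, using the clause for that former. The right side is small by the closure properties of $U$. The decoding equations translate to β-reductions.

**Identity types.** Put $\widehat{\mathsf{refl}_a}:\equiv\mathsf{refl}_{\hat a}$, which is well typed by (1). Suppose $J(d,p):C(x,y,p)$ is defined by path induction from $d(x):C(x,x,\mathsf{refl})$. Given triples $\mathbf x,\mathbf y,\mathbf p$, we need an element of $R_C(J(d,p),J(d',p'))$.

Induct on $p$ and then on $p'$. Here and below, variables that depend on the endpoints are first quantified in the motive. By (1) we now have $\hat p:\hat x=\hat y$. Induct on $\hat p$ and return $\hat d(\mathbf x)$. On the triple of $\mathsf{refl}$ all three inductions compute, which gives the translated computation rule.

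### 3.2 The axioms

**Lemma 2.** Let $\Gamma\vdash c:C$ be already translated, and let $\Gamma,z:C\vdash\kappa(z):c=z$. Then $\kappa$ has a translation if and only if $R_C(c,c')$ is contractible in $\hat\Gamma$.

*Proof.* Given $\mathbf z$, we need $\hat c=_{\kappa(z),\kappa'(z')}\hat z$. We prove $\hat c=_{p,p'}\hat z$ for *all* $p:c=z$ and $p':c'=z'$. Based path induction on $p$ and $p'$ reduces this to $\hat c=\hat z$ for $\hat z:R_C(c,c')$, which follows from contractibility.

Conversely, put $z:\equiv c$ and $z':\equiv c'$ in a translation of $\kappa$. It then says that one fixed element of $R_C(c,c')$, a transport of $\hat c$, equals every element. ∎

**Univalence.** Take $C:\equiv\sum_{B:U}A\simeq B$ and $c:\equiv(A,\iota_A)$. Let $i$ abbreviate the two variables $x:A,\ x':A'$. All functions in $c$ and $c'$ are identities, and all homotopies are reflexivities. So, by the clauses and (1), $R_C(c,c')$ is judgmentally the type of tuples
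$$\begin{aligned}
&S:\textstyle\prod_iU, &&\varphi:\textstyle\prod_i(\hat A_i\to S_i),\\
&\psi:\textstyle\prod_i(S_i\to\hat A_i), &&\eta:\textstyle\prod_i\prod_r\psi_i(\varphi_ir)=r,\\
&\chi:\textstyle\prod_i(S_i\to\hat A_i), &&\varepsilon:\textstyle\prod_i\prod_s\varphi_i(\chi_is)=s.
\end{aligned}$$
By the η rules, a tuple of functions is the same as a function into tuples. This type is therefore isomorphic to
$$\prod_i\ \sum_{X:U}\ \hat A_i\simeq X.\tag{2}$$
Each factor is contractible by univalence, so the product is contractible by function extensionality. Lemma 2 translates $\mathsf{ua}$.

**Function extensionality**, if it is an axiom. For $c:\equiv(f,\lambda x.\mathsf{refl})$, the same unfolding gives
$$R_C(c,c')\equiv\sum_G\prod_{\mathbf x}\hat f\,\mathbf x=G\,\mathbf x,$$
where $G$ has the type of $\hat f$. After uncurrying $\mathbf x$, this is contractible by $\mathsf{fe}$. Lemma 2 translates $\mathsf{fe}$.

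*Necessity.* Apart from translating $\mathsf{fe}$ itself, the proof of (a) for these axioms uses function extensionality only to contract (2). By the converse in Lemma 2, statement (a) implies that (2) is contractible. So no proof of (a) can avoid this instance.

*The usual forms of the axioms.* Suppose the primitive axiom is instead $a:P$, where $P$ says that $\mathsf{idtoeqv}$ or $\mathsf{happly}$ is an equivalence. Let $k:P$ be its proof from the contraction form. Translate $k$ as above, and then replace the contraction constants throughout by their derivations from the primitive axioms. This gives an element of $R_P(k,k')$. Being an equivalence is a mere proposition [8, Theorem 4.3.2], so we can transport this element along $k=a$ and $k'=a'$ to obtain $\hat a$.

### 3.3 The finite types and the circle

Let $C$ be $\mathbf 0,\mathbf 1,\mathbf 2$ or $S^1$. For $x:C$ and $p:x=y$, define the diagonal triples
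$$x^\delta:\equiv(x,x,\mathsf{refl}_x),\qquad p^\delta:\equiv(p,p,p^\circ).$$
Here $p^\circ:\mathsf{refl}_x=_{p,p}\mathsf{refl}_y$ is defined by path induction, with $\mathsf{refl}^\circ\equiv\mathsf{refl}$. Translate every constructor, including $\mathsf{loop}$, so that its triple is its diagonal triple.

Let $f:\prod_{z:C}P(z)$ be defined by the eliminator, and put
$$Q(x):\equiv R_P[x^\delta](fx,f'x).$$
By path induction on $\hat z:z=z'$, every $g:\prod_xQ(x)$ extends to
$$g^+:\prod_{\mathbf z}R_P(fz,f'z'),\qquad g^+(x^\delta)\equiv g(x).$$
We take $\hat f:\equiv g^+$ for a suitable $g$.

For $\mathbf 0,\mathbf 1,\mathbf 2$, define $g$ by induction, sending a constructor with branch $b$ to $\hat b$. The translated computation rules then hold judgmentally.

For the circle, write $a=^P_pb$ for the type of dependent paths. The function $f$ is defined from $b:P(\mathsf{base})$ and $l:b=^P_{\mathsf{loop}}b$. It satisfies $f(\mathsf{base})\equiv b$ and comes with a path $\beta:\mathsf{apd}_f(\mathsf{loop})=l$. We must choose $g$ and also translate $\beta$.

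Consider an arbitrary path $p:x=y$ in $S^1$, and substitute $x^\delta,y^\delta,p^\delta$ for the triples of $x,y,p$.

- For $u:Q(x)$ and $v:Q(y)$, let $L_p(u,v;-,-)$ be the relation of the type $a_0=^P_pa_1$ at $\mathbf a_0:\equiv(fx,f'x,u)$ and $\mathbf a_1:\equiv(fy,f'y,v)$.
- For $g:\prod_xQ(x)$, let $\alpha_p(g)$ be the hat of $\mathsf{apd}_k(p)$, where $k$ is a variable, at $\mathbf k:\equiv(f,f',g^+)$.

Transport and $\mathsf{apd}$ are defined by path induction, so they are already translated. Lemma 1 and (1) give
$$\alpha_p(g):L_p(gx,gy;\mathsf{apd}_fp,\mathsf{apd}_{f'}p),$$
$$L_{\mathsf{refl}}(u,v;\mathsf{refl},\mathsf{refl})\equiv(u=v),\qquad\alpha_{\mathsf{refl}}(g)\equiv\mathsf{refl}.\tag{3}$$

**Lemma 3.** Let $p:x=y$, $\beta:\mathsf{apd}_fp=l$ and $\beta':\mathsf{apd}_{f'}p=l'$, with $x,y,l,l'$ arbitrary. There is a family of maps
$$\theta_{u,v}:L_p(u,v;l,l')\to(u=^Q_pv)$$
such that, for all $g:\prod_xQ(x)$ and $m:L_p(gx,gy;l,l')$,
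$$\big(\mathsf{apd}_gp=\theta(m)\big)\to\big(\alpha_p(g)=_{\beta,\beta'}m\big).$$

*Proof.* The whole conclusion is a Σ-type of $T$. Induct on $\beta$, $\beta'$ and then $p$. By (3) we may take $\theta$ to be the identity. The required implication is then $(\mathsf{refl}=m)\to(\mathsf{refl}=m)$. ∎

Apply the lemma to $\mathsf{loop}$ and the computation paths $\beta,\beta'$ of $f,f'$. The translated arguments of the eliminator are
$$\hat b:Q(\mathsf{base}),\qquad\hat l:L_{\mathsf{loop}}(\hat b,\hat b;l,l').$$
Define $g$ by circle induction from $\hat b$ and $\theta(\hat l)$. Then $g^+(\mathsf{base}^\delta)\equiv\hat b$, which is the translated rule for $\mathsf{base}$. The computation path of $g$ has type $\mathsf{apd}_g(\mathsf{loop})=\theta(\hat l)$. Lemma 3 turns it into an element of
$$\alpha_{\mathsf{loop}}(g)=_{\beta,\beta'}\hat l.$$
This is exactly the type required of $\hat\beta$.

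### 3.4 The natural numbers

Put $\hat 0:\equiv\star:\mathbf 1$ and $\widehat{\mathsf{suc}\,n}:\equiv\hat n$. Let $f:\prod_nP(n)$ be defined by $f0\equiv b$ and $f(\mathsf{suc}\,n)\equiv s(n,fn)$. Define $\hat f(n,n',r):R_P(fn,f'n')$ by recursion on $n$ and cases on $n'$:
$$\hat f(0,0,\star):\equiv\hat b,$$
$$\hat f(\mathsf{suc}\,n,\mathsf{suc}\,n',r):\equiv\hat s\big(n,n',r,\ fn,f'n',\hat f(n,n',r)\big).$$
In the two mixed cases, eliminate $r:\mathbf 0$. The displayed equations hold judgmentally, and they are the translated computation rules.

All formers are now translated, so Lemma 1 proves (a). ∎

The successor rule is the reason for using $\mathsf{Eq}$ first. With the identity relation, the obvious translation would apply path induction to $\mathsf{ap}_{\mathsf{suc}}(r)$ for a variable $r$, and this does not compute. Similarly, if $\mathbf 1$ is given a judgmental η rule, take $R_{\mathbf 1}:\equiv\mathbf 1$ and $\hat\star:\equiv\star$ in (a). The next step then restores the identity relation on $\mathbf 1$ just as it does on $\mathbb N$.

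### 3.5 Part (b)

We replace $\mathsf{Eq}$ by the identity type, using the elementary fact that Σ, Π and identity types preserve equivalences. Write types with $\mathsf{El}$ pushed through the codes of type formers. By recursion on contexts and type expressions, we define new relations $S_A$ and equivalences
$$e_A:S_A(a,a')\simeq R_A(a,a').$$
A variable $x:A$ now has a witness $\tilde x:S_A(x,x')$. We read the translation of (a) in the new context by substituting $e_A(\tilde x)$ for $\hat x$.

Once $e_A$ is defined, every term $t:A$ has a witness $\tilde t:S_A(t,t')$ and a path $e_A(\tilde t)=\hat t$. For a variable declared with type $A$, use its given witness. Otherwise use $e_A^{-1}(\hat t)$. The recursion is as follows.

- For $\mathbb N$, use $(n=n')\simeq\mathsf{Eq}(n,n')$.
- For the other base types, $U$ and $\mathsf{El}\,X$, take $S:\equiv R$ and the identity equivalence.
- For Π and Σ, define $S$ by the required clause. The equivalences $e_A$ and $e_B$ induce an equivalence with $R$.
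- For $a=_Ab$, put $S(p,p'):\equiv(\tilde a=_{p,p'}\tilde b)$, and use
$$(\tilde a=_{p,p'}\tilde b)\simeq(e_A\tilde a=_{p,p'}e_A\tilde b)\simeq(\hat a=_{p,p'}\hat b).$$
The first equivalence holds for any fibrewise equivalence and arbitrary endpoints, by induction on $p,p'$. The second is transport along the chosen paths.

The families $S_A$ and the terms $\tilde t$ satisfy (b). ∎

## 4. The fibrewise-to-total theorem

We now prove the structural theorem of [1].

A *type-theoretic fibration category* is a category with a terminal object and a class of *fibrations*, subject to the following conditions. The class is closed under composition and contains the isomorphisms and the maps to $1$. Pullbacks of fibrations exist and are fibrations, and so are dependent products of fibrations along fibrations. Every map factors as an *acyclic cofibration*, meaning a map with the left lifting property against fibrations, followed by a fibration.

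A *type-theoretic functor* preserves the terminal object, both classes of maps, and these pullbacks and dependent products.

**Theorem B** ([1, Theorem III.3]). Let $p:\mathbb E\to\mathbb B$ be a fibred category satisfying the following.

- (H1) The base and all fibres are type-theoretic fibration categories.
- (H2) All reindexing functors are type-theoretic.
- (H3) Let $s:I\to J$ be an acyclic cofibration, $q:C\to D$ a fibration in $\mathbb E_J$, and $y:X\to D$ a map in $\mathbb E_J$. Every lift of $s^*y$ through $s^*q$ is $s^*$ of a lift of $y$ through $q$.
- (H4) For each fibration $t$ of $\mathbb B$, the functor $t^*$ has a right adjoint $t_*$ that preserves fibrations and satisfies the Beck–Chevalley condition.

Call $f:A\to B$ a fibration if $pf$ and the vertical part $A\to(pf)^*B$ are fibrations. Then $p$ is a *fibred type-theoretic fibration category*. That is:

1. $\mathbb E$ is a type-theoretic fibration category and $p$ is a type-theoretic functor.
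2. Cartesian maps above fibrations are fibrations, and those above acyclic cofibrations are acyclic cofibrations.
3. If $g:A\to C$ is a fibration and $pg=ts$ with $s$ a fibration, then the induced map $A\to t^*C$ is a fibration.

*Proof.* The first two steps are routine and follow [1]. The simplification is in the third.

**Limits.** By (H2), the terminal object of $\mathbb E_1$ is terminal in $\mathbb E$, and fibrations compose. Isomorphisms, maps to $1$ and cartesian maps above fibrations are fibrations by definition. Claim 3 holds because the two maps have the same vertical part.

To pull back a fibration $B\to C$ along $X\to C$, reindex all three objects to $pX\times_{pC}pB$ and take the pullback in that fibre. Reindexing preserves this pullback, so it is a pullback in $\mathbb E$. Its projection to $X$ is a fibration, and can be taken vertical if $B\to C$ is vertical.

**Factorizations.** Let $i:A\to B$ be cartesian above an acyclic cofibration, or an acyclic cofibration in a fibre. Given a square from $i$ to a fibration $q:C\to D$, choose a filler $r$ of its image in $\mathbb B$. A filler above $r$ amounts to a vertical filler against the fibration $r^*C\to r^*(pq)^*D$. This exists by (H3) in the first case and by definition in the second. Thus $i$ is an acyclic cofibration in $\mathbb E$.

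Given $f:A\to B$, factor $pf=ts$ with $s$ an acyclic cofibration and $t$ a fibration. Lifting against $pA\to1$ gives a retraction $\rho$ of $s$, hence a cartesian map $A\to\rho^*A$ above $s$. By (H3) for $t^*B\to1$, the map $A\to t^*B$ extends to a vertical map $\rho^*A\to t^*B$. Factoring this map in its fibre gives the required factorization of $f$.

The functor $p$ preserves acyclic cofibrations because its right adjoint $I\mapsto1_I$ preserves fibrations.

**Dependent products.** For fibrations $f:A\to B$ and $g:B\to C$, we must represent
$$X\longmapsto\mathrm{Hom}_B(X\times_CB,\,A)$$
on $\mathbb E/C$ by a fibration. Let $x:X\to C$ be the structure map, and put $a=px$ and $t=pg$. We first treat three cases.

*(i) $f$ is cartesian.* Maps into $A$ over $B$ correspond to maps into $pA$ over $pB$. So the cartesian lift of $\Pi_t(pf)$ with codomain $C$ represents the functor.

*(ii) $f$ and $g$ are vertical.* The displayed set is $\mathrm{Hom}_{a^*B}(X\times_{a^*C}a^*B,\ a^*A)$, computed in $\mathbb E_{pX}$. Since $a^*$ preserves dependent products, the dependent product in the fibre represents the functor.

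*(iii) $f$ is vertical and $g$ is cartesian*, so $B=t^*C$. Let $t'$ and $a'$ be the projections from $pX\times_{pC}pB$ to $pX$ and $pB$. Then $X\times_CB=t'^*X$. By (H4), maps $t'^*X\to Z$ above $a'$ correspond naturally to maps $X\to t_*Z$ above $a$. The projection to $t^*C$ corresponds to $\eta x$, where $\eta:C\to t_*t^*C$ is the unit. So the vertical fibration $\eta^*(t_*f)$ represents the functor.

Every fibration is a vertical fibration followed by a cartesian one. Composition of adjunctions gives $\Pi_{g_2g_1}=\Pi_{g_2}\Pi_{g_1}$. Hence (ii) and (iii) give the product of a vertical fibration along any fibration, and this product is vertical.

Finally, write $f=f_2f_1$ with $f_1$ vertical and $f_2$ cartesian. Case (i) gives $P=\Pi_gf_2$, with evaluation $\varepsilon:P\times_CB\to\operatorname{dom}f_2$ and projection $\bar g:P\times_CB\to P$. A map $X\times_CB\to A$ over $B$ is a map to $\operatorname{dom}f_2$, equivalently a map $X\to P$ over $C$, together with a lift through $f_1$. The functor is therefore represented by
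$$\Pi_{\bar g}(\varepsilon^*f_1)\longrightarrow P\longrightarrow C.$$
This is the usual distributive law of Π over Σ. The first map is a vertical fibration, and the second is cartesian above $\Pi_t(pf)$. So the composite is a fibration, and $p$ preserves the product and its evaluation. ∎

## References

1. T. Uemura, *Fibred fibration categories*, LICS 2017. arXiv:1602.08206.
2. T. Uemura, *Homotopies for free!*, 2017. arXiv:1701.07937.
3. M. Shulman, *Univalence for inverse diagrams and homotopy canonicity*, Math. Structures Comput. Sci. 25 (2015). arXiv:1203.3253.
4. J.-P. Bernardy, P. Jansson and R. Paterson, *Proofs for free: parametricity for dependent types*, J. Funct. Programming 22 (2012).
5. M. Lasson, *Canonicity of weak ω-groupoid laws using parametricity theory*, MFPS 2014.
6. T. Coquand, S. Huber and C. Sattler, *Canonicity and homotopy canonicity for cubical type theory*. arXiv:1902.06572.
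7. K. Kapulkin and Y. Li, *(Pointed) univalence in universe category models of type theory*, 2025. arXiv:2512.16697.
8. The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*, 2013.
9. E. Rijke, *Introduction to Homotopy Type Theory*, Cambridge University Press, 2025. arXiv:2212.11082.
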